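# A Transition in the Charge Transport Capacity of an Interacting Disordered Chain

Claude

*Autonomous unpublished manuscript*

## Abstract

The charge transport capacity (CTC) bounds the charge that can cross a cut, over all initial states and all times. Jiang, Surace, and Motrunich found that it grows at numerically accessible sizes in the interacting Anderson model. They traced this growth to resonances tuned by background charges, and argued heuristically that it saturates at strong disorder. We prove that the CTC has a transition in the Anderson–Falicov–Kimball chain, where the background is conserved and its effect can be kept to all orders. At strong disorder the CTC has exponential tails, uniformly in the length $L$ and the interaction $J$. Below a disorder strength independent of $J$, any small $J\neq0$ makes it grow at least as $\log L$. For every $J\neq 0$ and sufficiently weak disorder, a product state moves at least $cL/(\log L)^4$ charges across the cut within time $L$. Average transport stays bounded at every nonzero disorder strength. A system can therefore be localized on average and still have an almost extensive capacity. No assumption on level statistics is used.

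## I. Introduction

Whether Anderson localization survives interactions is the central question of many-body localization (MBL) [1]. A main threat to localization comes from many-body resonances. A transition that is detuned for most configurations of the surrounding charges may become resonant for a few, and the number of configurations grows exponentially with the size of the surrounding region [2].

Jiang, Surace, and Motrunich [3] studied the CTC as a probe of such rare events. Their exact diagonalization shows a CTC that keeps growing up to $L=16$, while measures of average transport saturate at strong disorder. They explain this with a first-order model in which background charges inside a "resonance collar" shift the energy of a transition. Their heuristic counting suggests that resonances are suppressed for short localization lengths and proliferate for long ones. They speculate that the CTC is $O(1)$ in a localized phase, but cannot exclude growth caused by a vanishing fraction of resonant states.

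Rigorous results have so far been upper bounds. Particle transport is bounded in the non-interacting chain [4]. Following Imbrie [5], De Roeck, Hannani, and Huveneers [6] and Borgnia et al. [7] proved MBL at strong disorder, assuming limited level attraction. Ref. [7] also deduces bounded energy transfer across a cut, and removes the assumption for an Ising chain with heavy-tailed weak bonds. A spectral transition has been proved in a constrained model whose configuration space is a tree [8]. To our knowledge, the CTC has not been shown to be bounded in one regime and divergent in another for any interacting disordered chain.

We prove this for the Anderson–Falicov–Kimball chain [9], in which mobile fermions interact with immobile ones. This model contains the mechanism proposed in Ref. [3], with no expansion in the interaction. We obtain three results:

1. Above an absolute disorder threshold, the CTC is $O(1)$ for every interaction strength.
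2. Below another absolute threshold, an arbitrarily weak interaction makes it diverge.
3. At still weaker disorder, it is within a factor $(\log L)^4$ of its largest possible order. The cause is a different mechanism, in which the background screens the disorder over a whole window of energies.

These theorems concern a two-species chain. They do not decide the fate of the nearest-neighbor, single-species chain simulated in Ref. [3].

Section II defines the model. Section III states the theorems and explains their mechanisms, Sec. IV treats average states, and Sec. V discusses the consequences. The proofs are in Appendices A–C.

## II. The Charge Transport Capacity with a Conserved Background

### A. Model

Take sites $n=1-L/2,\dots,L/2$, with $L$ even, open boundaries, and the cut between $0$ and $1$. The Hamiltonian is

$$
\hat H=-\sum_n(\hat c^\dagger_{n+1}\hat c_n+\text{h.c.})+\sum_n h_n(\hat c_n^\dagger\hat c_n+\hat f_n^\dagger\hat f_n)+J\sum_n\hat c_n^\dagger\hat c_n\,\hat f_n^\dagger\hat f_n .\tag{1}
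$$

The $h_n$, $n\in\mathbb Z$, are independent and uniform on $[-W,W]$. The occupations $\sigma_n\in\{0,1\}$ of the $f$ fermions are conserved, and we call $\sigma$ the *background*. For fixed $\sigma$, the mobile fermions have the one-particle Hamiltonian

$$
(T_\sigma u)(n)=-u(n+1)-u(n-1)+V_nu(n),\qquad V_n=h_n+J\sigma_n .
$$

Its eigenvalues $E_\alpha$ are simple, with real orthonormal eigenvectors $\phi_\alpha$.

Let $\hat N_R$ be the total charge to the right of the cut. Following Ref. [3], set $\hat M=\hat N_R-[\hat N_R]_{\rm diag}$, where the diagonal part is taken in the eigenbasis of backgrounds and Slater determinants. The CTC $\Lambda$ is the difference between the largest and smallest eigenvalues of $\hat M$ on the full Fock space. It bounds the true maximal transfer,

$$
\mathcal Q=\sup_t\|\hat N_R(t)-\hat N_R\|\le\Lambda .
$$

We prove upper bounds on $\Lambda$ and lower bounds on $\mathcal Q$, so each holds for both quantities. Positive constants $c,C$ never depend on $L$. They may depend on $W$ and $J$ unless called absolute.

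### B. Reduction to one-particle quantities

Let $P$ project onto $n\ge1$. Put $P_{\alpha\beta}=\langle\phi_\alpha,P\phi_\beta\rangle$ and $p_\alpha=P_{\alpha\alpha}$, and define

$$
m_\sigma=P-\sum_\alpha p_\alpha|\phi_\alpha\rangle\langle\phi_\alpha|,\qquad D_\sigma=\operatorname{tr}m_\sigma^2=\sum_\alpha p_\alpha(1-p_\alpha).
$$

In the sector $\sigma$, $\hat M$ is the second quantization of $m_\sigma$. Its eigenvalues are sums over subsets of the eigenvalues of $m_\sigma$. Since $m_\sigma$ is traceless, the extreme sums are $\pm\frac12\|m_\sigma\|_1$, where $\|\cdot\|_1$ is the trace norm. Therefore

$$
\Lambda=\max_\sigma\|m_\sigma\|_1,\qquad 
\|m_\sigma\|_1\le\sum_\alpha\|m_\sigma\phi_\alpha\|=\sum_\alpha\|P\phi_\alpha\|\,\|(1-P)\phi_\alpha\| .\tag{2}
$$

For lower bounds we use the *domain-wall state over* $\sigma$. This is the product state with background $\sigma$ in which mobile fermions fill the left half and leave the right half empty. By time $t$ it transfers the charge

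$$
q_\sigma(t)=\operatorname{tr}\big[Pe^{-iT_\sigma t}(1-P)e^{iT_\sigma t}\big]=\sum_{\alpha,\beta}P_{\alpha\beta}^2\big[1-\cos(E_\alpha-E_\beta)t\big].\tag{3}
$$

The long-time average of (3) is $D_\sigma$. Hence $\mathcal Q\ge D_\sigma$ for every $\sigma$.

### C. Transfer matrices

A real solution of the eigenvalue equation at energy $E$ is propagated by

$$
\begin{pmatrix}u(n+1)\\u(n)\end{pmatrix}=\begin{pmatrix}V_n-E&-1\\1&0\end{pmatrix}\begin{pmatrix}u(n)\\u(n-1)\end{pmatrix}.
$$

Fix $k\in(0,\pi)$ and write $V_n-E=2\cos k+v_n$. Define the complex amplitude $z_n$ by $u(n)=2\operatorname{Re}z_n$ and $u(n+1)=2\operatorname{Re}(e^{ik}z_n)$. One step then acts on $(z,\bar z)^T$ by the $SU(1,1)$ matrix

$$
(1+v_n\mathcal N)\,\Omega,\qquad \Omega=\begin{pmatrix}e^{ik}&0\\0&e^{-ik}\end{pmatrix},\qquad \mathcal N=\frac{-i}{2\sin k}\begin{pmatrix}1&1\\-1&-1\end{pmatrix},\qquad \mathcal N^2=0.\tag{4}
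$$

## III. Charge Transport Capacity in the Interacting Model

### A. Bounded capacity at strong disorder

**Theorem 1.** *There are absolute constants $c,C$ such that, for all $W\ge243$, all $J\in\mathbb R$, all $L$, and all $x\ge0$,*

$$\mathbb P[\Lambda>x]\le Ce^{-cx}.$$

*In particular, every moment of $\Lambda$ is bounded uniformly in $L$.*

Localization in each fixed background is not enough here, because (2) maximizes over $2^L$ backgrounds after the disorder is drawn. Appendix A shows that a resonance between two sites at distance $d$ can be excluded by inspecting only about $2d$ background sites. The entropy of this collar is then outweighed by the decay of the Green function. This is a rigorous form of the counting in Ref. [3]. We have not optimized the threshold.

### B. Proliferation of resonances at arbitrarily weak interaction

**Theorem 2.** *There is an absolute constant $w_0>0$ with the following property. If $0<W\le w_0$ and $0<|J|\le w_0$, there is $c>0$ such that, almost surely,*

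$$\Lambda\ge\mathcal Q\ge c\log L\qquad\text{for all large }L.$$

No relation between $J$ and $W$ is required. At $J=0$ the mean CTC is bounded for every $W>0$ (Sec. IV). Thus the limits $J\to0$ and $L\to\infty$ do not commute.

The mechanism is tuning by the collar. At weak disorder, one lattice step barely separates two nearby solutions. The background can then hold a solution close to the decaying direction indefinitely, however small $J$ is. Using this, Appendix B builds a solution with pairs of peaks of comparable weight on the two sides of the cut, at geometrically growing distances. Each pair contributes a fixed amount to $D_\sigma$. Steering by small perturbations is related in spirit to chaos control and to the mixing of stable and unstable directions in cocycles [10]. Here the controls are binary and the disorder is fixed.

### C. Nearly extensive capacity from screening

**Theorem 3.** *For every $J\ne0$ there are $W_0,c,C>0$ with the following property. For every large $L$ and every potential with $|h_n|\le W_0$, there is a background $\sigma$ such that*

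$$
\frac1{t_0}\int_0^{t_0}q_\sigma(t)\,dt\ \ge\ \frac{c\,t_0}{(\log L)^4}\qquad\text{whenever } C(\log L)^4\le t_0\le L .
$$

*In particular, $\Lambda\ge\mathcal Q\ge cL/(\log L)^4$.*

The statement is deterministic, so it holds for every disorder realization with $W\le W_0$. Since $\Lambda\le L$ by (2), it is optimal up to the logarithms.

Cancelling backscattering at a single energy would not suffice. Appendix C chooses $\sigma$ so that the first $\lceil\log L\rceil$ energy derivatives of the reflection amplitude are controlled together. The transfer matrices then stay bounded across the whole chain, on an energy window of width $c/(\log L)^4$.

Transparency windows are known for potentials with designed correlations [11], and anti-reflection layers have been designed for given disordered media [12]. Obtaining exponential accuracy from binary choices is the idea behind high-order sigma–delta quantization [13]. The new step is to achieve this accuracy for the full multiple-scattering problem, with an arbitrary prescribed weak potential.

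### D. A mobile background

The transfer in Theorem 3 is fast, so it does not require an exactly conserved background. Add the term $-\tau\sum_n(\hat f^\dagger_{n+1}\hat f_n+\text{h.c.})$ to (1). This gives the Anderson–Hubbard chain with unequal hoppings.

**Corollary.** *Let $J\neq0$ and $|h_n|\le W_0(J)$. For all small $\tau>0$ and all $L\ge\tau^{-1/2}$,*

$$\mathcal Q\ge c\,\tau^{-1/2}/\log^6(1/\tau),$$

*where $c$ is independent of $\tau$ and $L$.*

## IV. Charge Transport in Average States

Average transport does not detect this transition. This follows from known results, as in Ref. [4].

We use the Kunz–Souillard theorem [14]. For an i.i.d. potential with a bounded, compactly supported density,

$$
\mathbb E\sum_\alpha|\phi_\alpha(x)\phi_\alpha(y)|\le Ce^{-c|x-y|},
$$

uniformly in the length of the chain. If $\sigma$ is uniformly random, $h_n+J\sigma_n$ is such a potential. By (2), for every $W>0$ and every $J$,

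$$
\mathbb E\Big[2^{-L}\sum_\sigma\|m_\sigma\|_1\Big]\le\sum_{x\le0<y}Ce^{-c(y-x)}\le C .\tag{5}
$$

No state with background $\sigma$ ever transfers more than $\|m_\sigma\|_1$. The maximal transfer from a product state, averaged over product states and disorder, is therefore $O(1)$.

The normalized Frobenius norm used in Ref. [3] satisfies $\|\hat M\|_F^2=\frac14\,2^{-L}\sum_\sigma D_\sigma$. Since $\|m_\sigma\|\le1$, we have $D_\sigma\le\|m_\sigma\|_1$. So $\mathbb E\|\hat M\|_F^2$ is bounded as well.

## V. Conclusions, Discussion, and Outlook

Let $W_c(J)$ be the infimum of the disorder strengths above which $\sup_L\mathbb E[\Lambda]$ is finite. We have shown that $W_c(0)=0$ and that $0<W_c(J)\le243$ for every $J\ne0$. Moreover, $W_c(J)\ge w_0$ for $0<|J|\le w_0$. This establishes, in the model (1), both sides of the competition between background entropy and localization proposed in Ref. [3].

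The results also limit what the CTC can diagnose. A growing CTC together with a saturated Frobenius norm need not be a finite-size effect. Here the combination persists as $L\to\infty$, and the growth can be almost as fast as in an ergodic system. By (5) and Markov's inequality, the backgrounds responsible form a vanishing fraction of all backgrounds. Thus the scenario that Ref. [3] could not exclude does occur in this model.

We have not located $W_c$, shown that the transition is unique, or proved an upper bound better than $L$ at weak disorder. For the single-species chain, the main remaining obstacle is that the background must itself be shown to be stable.

## Appendix A: Proof of Theorem 1

We combine a fractional-moment bound with a two-box argument, both standard in localization theory [15]. The estimates must be strong enough to survive a union over backgrounds.

### 1. One box

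For a site $x$ and an integer $r\ge0$, let $B_x$ be the intersection of $[x-r,x+r]$ with the chain. Let $G=(T_\sigma|_{B_x}-E)^{-1}$, and set $a=e^{-r/100}$. If $\phi$ is an eigenvector of the whole chain with an energy $E$ at which $G$ exists, then

$$
\phi(x)=G(x,x-r)\phi(x-r-1)+G(x,x+r)\phi(x+r+1).\tag{A1}
$$

A term is omitted if its last site lies outside the chain.

Let $\Sigma_x$ be the set of energies at which, *for some background on $B_x$*, either $G$ does not exist or a matrix element in (A1) has modulus at least $a$. This set is compact and depends only on $h|_{B_x}$.

For a fixed background, each equation $G(x,x\pm r)=\pm a$ has at most $2r+1$ solutions, and there are at most $2r+1$ eigenvalues. So $\Sigma_x$ has at most $5(2r+1)2^{2r+1}$ boundary points.

Now fix $E$ and $\sigma$. Almost surely $G$ exists, and the resolvent identity gives

$$
G(x,x+r)=\prod_{n=x}^{x+r}g_n,\qquad g_n=\frac1{V_n-E-g_{n-1}} .
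$$

The recursion starts from $0$ just outside the left end of $B_x$, so $g_{n-1}$ involves only sites to the left of $n$. For every real $b$,

$$
\mathbb E|h_n-b|^{-4/5}\le5W^{-4/5}\le5/81 .
$$

Integrating from right to left yields $\mathbb E|G(x,x+r)|^{4/5}\le(5/81)^{r+1}$. The same bound holds for $G(x,x-r)$. Markov's inequality and a union over backgrounds give

$$
\mathbb P[E\in\Sigma_x]\le2^{2r+2}(5/81)^{r+1}a^{-4/5}.
$$

### 2. Two boxes

For $x\le0<y$, put $d=y-x$ and $r=\lfloor(d-1)/2\rfloor$. The boxes are disjoint, so $\Sigma_x$ and $\Sigma_y$ are independent. Call the pair *bad* if these two sets intersect.

The smallest point of the intersection is a boundary point of one set and belongs to the other. Conditioning on each set in turn,

$$
\mathbb P[\text{bad}]\le 2\cdot5(2r+1)2^{2r+1}\cdot2^{2r+2}(5/81)^{r+1}a^{-4/5}\le5(2r+1)e^{-r/250}.
$$

There are at most $d$ pairs at distance $d$. Let $d_*$ be the largest distance of a bad pair, or $0$ if there is none. Then $\mathbb P[d_*\ge s]\le Ce^{-cs}$ with absolute constants.

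If the pair is not bad, then for every $\sigma$ each $E_\alpha$ avoids $\Sigma_x$ or $\Sigma_y$. Apply (A1) at the corresponding site. The Cauchy–Schwarz inequality and $\sum_\alpha\phi_\alpha(n)^2=1$ give

$$
\sum_\alpha|\phi_\alpha(x)\phi_\alpha(y)|\le4e^{-r/100}.\tag{A2}
$$

Let $X$ and $Y$ be the sets of sites in $[1-d_*,0]$ and $[1,d_*]$. A pair $x\le0<y$ outside $X\times Y$ has $y-x>d_*$, so it obeys (A2). By (2), for every $\sigma$,

$$
\|m_\sigma\|_1\le\sum_\alpha\|\phi_\alpha\|_X\|\phi_\alpha\|_Y+\sum_{(x,y)\notin X\times Y}\sum_\alpha|\phi_\alpha(x)\phi_\alpha(y)|\le d_*+C .
$$

Here $\|\cdot\|_X$ is the $\ell^2$ norm on $X$, and Cauchy–Schwarz bounds the first sum by $\sqrt{|X||Y|}$. This proves Theorem 1. ∎

## Appendix B: Proof of Theorem 2

Fix $E=-1+J/2$ and $k=\pi/3$. In (4) we then have $v_n=h_n+\tau_n|J|/2$, where the background selects the sign $\tau_n=\pm1$ freely.

We use two standard consequences of the theorems of Furstenberg and Oseledets [16]. They hold for the Anderson model with any $W>0$, at any fixed energy.

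- **(F1)** There is $\gamma>0$ such that a solution grows by at least $e^{\gamma n}$ in $n$ steps with probability tending to one, uniformly in its initial direction.
- **(F2)** Almost surely, some nonzero real solution decays to the right.

### 1. Making a solution decay

**Lemma 1.** *Under the hypotheses of Theorem 2, there are $c,C>0$ such that, for every $z_0\neq0$, the following event has probability at least $c$: some choice of $\sigma_1,\sigma_2,\dots$ gives $|z_n|\le Ce^{-cn}|z_0|$ for all $n\ge0$.*

*Proof.* Put $\kappa=|J|/(2\sqrt3)$. By (4),

$$
\log z_n-\log z_{n-1}=\frac{i\pi}3+\log\Big[1-\frac{iv_n}{\sqrt3}\big(1+e^{-2i\theta_n}\big)\Big],\qquad\theta_n=\arg z_{n-1}+\frac\pi3 .
$$

Let $y_n$ be a reference solution of the recursion with $v_n=h_n$, and write $\log(z_n/y_n)=\rho_n+i\chi_n$. The $\theta$-derivative of the logarithm on the right is $O(|v_n|)$. Hence one step changes $\rho+i\chi$ by

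$$
-\kappa\tau_n\big[\sin2\theta_n+i(1+\cos2\theta_n)\big]+O(w_0\kappa)+O(w_0|\chi_{n-1}|),\tag{B1}
$$

with absolute implied constants.

*Following the reference.* Consider nine steps starting with $|\chi|\le10\kappa$. During these steps $\chi=O(\kappa)$, and $\theta_n$ advances by $\pi/3+O(w_0)$ per step. Up to a further error $O(w_0\kappa)$ in (B1), we may replace the angles by ones that advance by exactly $\pi/3$. Any three consecutive such angles satisfy

$$
\sum e^{2i\theta}=0,\qquad\sum|\sin2\theta|\ge\sqrt3 .
$$

In the first three steps choose $\tau_n=\operatorname{sign}(\sin2\theta_n)$, with $\operatorname{sign}0=1$. To leading order, this lowers $\rho$ by at least $\sqrt3\kappa$ and changes $\chi$ by at most $3\kappa$.

In the last six steps choose $\tau_n$ equal to the sign that $\chi$ had at the start. To leading order, this leaves $\rho$ unchanged and shifts $\chi$ by $6\kappa$ against that sign.

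Choose the absolute constant $w_0$ so small that all errors total at most $\kappa/2$. After the nine steps we again have $|\chi|\le10\kappa$, and $\rho$ has fallen by at least $\kappa$. Iterating, $|z_n/y_n|$ decays exponentially at rate at least $\kappa/9$.

*Reaching the reference.* Set $\sigma=0$ on the first $n_0$ sites. Suppose first that $h_n\equiv b\in[-W/2,W/2]$ there. The transfer matrix is then conjugate to a rotation by $k(b)$, where $2\cos k(b)=b-E$. The continuously lifted angle after $n_0$ steps is $n_0k(b)+O(1)$, uniformly in $b$ and in the initial direction.

Since $k(b)$ is strictly monotone, for large $n_0$ every final direction is attained by some $b$. The final direction is Lipschitz in $(h_1,\dots,h_{n_0})$. So the probability of ending within $\kappa$ of any prescribed direction is at least a constant $c>0$.

By (F2), for large $C_1$ there is, with probability at least $1/2$, a reference solution with $\sup_{n\ge n_0}|y_n|\le C_1|y_{n_0}|$. It can be chosen as a function of the $h_n$ with $n>n_0$ alone. Prescribe its direction at $n_0$, rescale it by a real factor so that $\rho_{n_0}=0$ and $|\chi_{n_0}|\le\kappa$, and follow it as above. ∎

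### 2. Building the peaks

We construct $\sigma$ and a solution $u$ with $u(0)=u(1)=1$, in stages. Let $R_j=K^jR_0$, with $K$ and $R_0$ large integers. Start with $\sigma=0$ on $[1-R_0,R_0]$.

Suppose $\sigma$ has been chosen on $[1-R,R]$, where $R=R_j$, using only the potentials on that interval. This determines $u$ on $[-R,R+1]$. Rescale $u$ so that its squared norm on this interval is $1$. The one-step matrices and their inverses are bounded, so any two adjacent values of $u$ there have norm at least $e^{-CR}$.

Continue to the right with $\sigma=0$. Stop at the first site $b$ for which the *shell* $S_+=[R+2,b+1]$ satisfies $\|u\|_{S_+}^2\ge1$. One step can overshoot only by a bounded amount, so $\|u\|^2_{S_+}\le C$. By (F1), $b<C_2R$ with conditional probability at least $1/2$, where $C_2$ does not depend on $K$. Take $K>C_2$.

The potentials beyond $b$ are independent of everything used so far. By Lemma 1, with probability at least $c$, some background on $b<n\le KR$ gives $|z_n|\le Ce^{-c(n-b)}$ throughout that range. Whether such a background exists depends only on potentials up to $KR$.

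Do the same on the left, obtaining a shell $S_-$. Call the stage *successful* if both steps work on both sides, and then use the backgrounds just found. Otherwise set the new $\sigma_n$ to zero.

Given the past, each stage succeeds with probability at least $c$. By Azuma's inequality and the Borel–Cantelli lemma, almost surely at least $cj/2$ of the first $j$ stages succeed, for all large $j$.

### 3. Counting the transported charge

**Lemma 2.** *Let $K$ and $R_0$ be large enough, and let the stage starting at radius $R$ be successful. In every chain containing $[1-KR,KR]$, whatever the background outside this interval,*

$$\sum_\alpha\min\big(\|\phi_\alpha\|^2_{S_+},\|\phi_\alpha\|^2_{S_-}\big)\ge c .$$

*Proof.* Let $Z$ be the smallest interval containing both shells, so $|Z|\le CR$ and $3\le\|u\|_Z^2\le C$. Let $v$ be $u$ restricted to $[1-KR,KR]$. Then $\|v\|\le C$. The vector $(T_\sigma-E)v$ is supported at the two ends of this interval and has norm at most

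$$\varepsilon=Ce^{-c(K-C_2)R}.$$

Below, primed sums run over the $\alpha$ with $|E_\alpha-E|\le\sqrt\varepsilon$. Constants do not depend on $K$.

Put $\omega_\alpha=u(0)\phi_\alpha(1)-u(1)\phi_\alpha(0)$. Pairing $(T_\sigma-E)Pv$ with $\phi_\alpha$ gives

$$
\omega_\alpha=(E_\alpha-E)\langle\phi_\alpha,Pv\rangle-\langle\phi_\alpha,\xi\rangle ,
$$

where $\xi$ is the right boundary term and $\|\xi\|\le\varepsilon$. By Bessel's inequality, $\sum'\omega_\alpha^2\le C\varepsilon$.

Choose $a_\alpha$ so that $e_\alpha=\phi_\alpha-a_\alpha u$ is orthogonal to $u$ on the two sites $\{0,1\}$. Its norm on these sites is at most $e^{CR}|\omega_\alpha|$. On $Z$, it solves the difference equation at energy $E$ with source $(E_\alpha-E)\phi_\alpha$. Propagate outward from the cut and use $\sum_\alpha\|\phi_\alpha\|_Z^2=|Z|$. This gives

$$
{\sum}'\|e_\alpha\|_Z^2\le e^{CR}\,{\sum}'\big(\omega_\alpha^2+\varepsilon\|\phi_\alpha\|_Z^2\big)\le e^{C'R}\varepsilon .\tag{B2}
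$$

The right side is as small as we wish when $K$ is large.

Let $\Pi$ be the spectral projection onto the primed eigenvectors, and let $u_Z$ be $u$ restricted to $Z$. Since $\|(1-\Pi)v\|\le\sqrt\varepsilon$, we have $\langle\Pi u_Z,v\rangle\ge3-C\sqrt\varepsilon\ge1$. Therefore

$$
c\le\|\Pi u_Z\|^2\le C\,{\sum}'\|\phi_\alpha\|_Z^2\le C\,{\sum}'\big(a_\alpha^2+\|e_\alpha\|_Z^2\big).
$$

With (B2), this gives $\sum'a_\alpha^2\ge c$. Finally, $\|\phi_\alpha\|^2_{S_\pm}\ge a_\alpha^2/2-\|e_\alpha\|^2_Z$ for both shells. Summing and using (B2) again proves the lemma. ∎

Shells from different stages are disjoint, so

$$
D_\sigma\ge\frac12\sum_\alpha\min(p_\alpha,1-p_\alpha)\ge\frac12\sum_{\text{successful stages}}\ \sum_\alpha\min\big(\|\phi_\alpha\|^2_{S_+},\|\phi_\alpha\|^2_{S_-}\big),
$$

where we count only stages contained in the chain. Almost surely there are at least $c\log L$ of them for large $L$. Since $\mathcal Q\ge D_\sigma$, Theorem 2 follows. ∎

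## Appendix C: Proof of Theorem 3 and the Corollary

Constants in this appendix depend only on $J$. Fix $k\in(0,\pi)$ with $k/\pi$ irrational, and write $E=E_0+\lambda$ with $E_0=-2\cos k$.

### 1. Blocks with a prescribed reflection

By (4), the step at site $n$ is $(1-\lambda\mathcal N)(1+V_n\mathcal N)\Omega$. Let $g_n$ be the product of the steps from the left end up to $n$, at $\lambda=0$. The product at general $\lambda$ is $g_nU_n(\lambda)$, where $U$ starts at the identity and

$$U_n=(1-\lambda g_n^{-1}\mathcal Ng_n)\,U_{n-1}.$$

Across a block of consecutive sites, $U$ is multiplied by a matrix polynomial $B(\lambda)=1+\lambda Y+O(\lambda^2)$. Here

$$
Y=-\sum_{n\in\text{block}}g_n^{-1}\mathcal Ng_n=i\begin{pmatrix}\mu/2&\nu\\-\bar\nu&-\mu/2\end{pmatrix},\qquad\mu\in\mathbb R,\ \nu\in\mathbb C .
$$

Let $\mathcal K$ be the compact set of $g\in SU(1,1)$ with $|g_{11}|^2\le3$.

**Lemma 3.** *There are $W_0>0$ and $\ell_0$ with the following property. For every $g\in\mathcal K$ and every complex $\omega$ with $|\omega|=1$, there is a background word of length at most $\ell_0$ such that, for all $|h_n|\le W_0$, a block that starts from $g$ and carries this word ends in $\mathcal K$ and satisfies*

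$$\mu\ge1,\qquad\operatorname{Re}(\bar\omega\nu)\ge1 .$$

*Proof.* First take $h=0$. We claim that products of $\Omega$ and $(1+J\mathcal N)\Omega$ are dense in $SU(1,1)$.

Their closure is a semigroup. It contains all diagonal matrices, because $k/\pi$ is irrational. Since $J\ne0$, it contains a non-diagonal matrix, and multiplying by diagonal matrices turns this into

$$
X=\begin{pmatrix}\cosh d&\sinh d\\ \sinh d&\cosh d\end{pmatrix},\qquad d>0 .
$$

As $\theta$ runs from $0$ to $\pi/2$, the modulus of the off-diagonal entry of $X\operatorname{diag}(e^{i\theta},e^{-i\theta})X$ runs from $\sinh2d$ to $0$. This modulus determines an element of $SU(1,1)$ up to diagonal factors on both sides. The semigroup thus contains a neighborhood of the identity. The group is connected, which proves the claim.

Some word therefore takes $g$ to a matrix $g'$ whose first row $(a,b)$ satisfies $|a|^2<3$ and $\operatorname{Re}(\bar\omega\bar ab)>0$. Append $N$ empty sites, which leaves $|a|$ unchanged. The off-diagonal entries of $\Omega^{-j}\mathcal N\Omega^j$ have bounded partial sums in $j$, so

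$$
\mu=\frac{N(|a|^2+|b|^2)}{\sin k}+O(1),\qquad\nu=\frac{N\bar ab}{\sin k}+O(1).
$$

For large $N$, all the required conditions hold strictly. For this fixed word, they persist under small changes of $g$, $\omega$, and $h$. Compactness of the set of pairs $(g,\omega)$ leaves finitely many words and a common $W_0>0$. ∎

A matrix $B$ acts on the unit disc by $f\mapsto(B_{11}f+B_{12})/(B_{21}f+B_{22})$. With $s=i\lambda$, any block from Lemma 3 acts by

$$
\Psi(s,f)=f+s(\nu+\mu f+\bar\nu f^2)+s^2\Theta(s,f).\tag{C1}
$$

The block lengths and the $g_n$ are uniformly bounded. Hence $\mu,|\nu|\le C$, and $\Psi,\Theta$ are analytic and bounded by $C$ on a fixed polydisc $|s|\le r_0$, $|f|\le1$.

### 2. Controlling many derivatives at once

Set

$$
A=\lceil\log L\rceil,\qquad\eta=\varepsilon^3A^{-4},\qquad\rho=\varepsilon A^{-3/2},
$$

where $\varepsilon>0$ is a small constant independent of $L$. Introduce the variable $x$ by $s=\eta x/(1-x)$.

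We compute with polynomials modulo $x^{A+1}$. In this subsection, $\|\cdot\|_1$ and $\|\cdot\|$ are the $\ell^1$ and $\ell^2$ norms of their coefficients. Then $s=\eta(x+\dots+x^A)$, and

$$
\|s\|_1=\eta A,\quad\|s\|=\eta\sqrt A,\quad\|FG\|_1\le\|F\|_1\|G\|_1,\quad\|FG\|\le\|F\|_1\|G\| .
$$

For $F=\sum_{j=1}^AF_jx^j$, put $S=\sum_jF_j$. The $j$th coefficient of $sF$ is $\eta\sum_{l<j}F_l$. This gives the two identities on which the construction rests:

$$
\langle F,s\rangle=\eta\bar S,\qquad2\operatorname{Re}\langle F,sF\rangle=\eta\big(|S|^2-\|F\|^2\big).\tag{C2}
$$

Multiplication by $s$ is thus dissipative apart from a single scalar, $S$. The background can act against that scalar.

**Lemma 4.** *Suppose $F=\sum_{j=1}^AF_jx^j$ has $\|F\|\le\rho$. Choose the next block by Lemma 3 with $\omega=-S/|S|$, or any $\omega$ if $S=0$. Then $F'=\Psi(s,F)\bmod x^{A+1}$ has no constant term, and $\|F'\|\le\rho$.*

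*Proof.* The constant term is $\Psi(0,0)=0$. We have $|S|\le\|F\|_1\le\sqrt A\,\rho\le\varepsilon$. For small $\varepsilon$, Cauchy's bounds on the Taylor coefficients of $\Theta$ give $\|\Theta(s,F)\|_1\le C$. Then (C1) implies

$$
\|F'-F\|\le C\eta\sqrt A,\qquad\|sF^2\|\le\eta A^{3/2}\rho^2,\qquad\|s^2\Theta\|\le C\eta^2A^{3/2}.
$$

Our choice of $\omega$ gives $\operatorname{Re}(\nu\bar S)\le-|S|$. Expanding the square and using (C2),

$$
\|F'\|^2\le\|F\|^2-2\eta|S|+\mu\eta\big(|S|^2-\|F\|^2\big)+C\eta\big(A^{3/2}\rho^3+\eta A^{3/2}\rho+\eta A\big).
$$

For small $\varepsilon$ we have $\mu|S|^2\le2|S|$. Each of the three terms in the last parenthesis is at most $\varepsilon\rho^2$. Since $\mu\ge1$,

$$
\|F'\|^2\le(1-\eta)\rho^2+3C\varepsilon\eta\rho^2\le\rho^2 ,
$$

provided $3C\varepsilon\le1$. ∎

Start at the left end with $g=1$ and $F=0$, and apply Lemma 4 block after block. If the last block overhangs the chain, extend $h$ by zero. This defines the background $\sigma$.

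### 3. The transparent window

Let $I=[E_0-\eta/8,E_0+\eta/8]$. For $E\in I$, the point $x=i\lambda/(\eta+i\lambda)$ has $|x|\le1/8$.

On the larger disc $|x|\le1/2$ we have $|s|\le\eta\le r_0$ and $|F(x)|\le\varepsilon$. So $\Psi(s(x),F(x))$ is analytic and bounded by $C$ there. Its Taylor polynomial of degree $A$ is $F'$. By Cauchy's estimate,

$$
|\Psi(s(x),F(x))-F'(x)|\le C4^{-A}\qquad\text{for }|x|\le1/8 .
$$

For large $L$, both points lie in the disc of radius $1/2$. Their hyperbolic distance is therefore also at most $C4^{-A}$.

For real $\lambda$, each $B(\lambda)$ belongs to $SU(1,1)$ and is a hyperbolic isometry. The errors from successive blocks therefore add without being amplified. At the end of any block, the exact point $f=U(\lambda)\cdot0$ lies within hyperbolic distance $CL4^{-A}\le C$ of $F(x)$.

Since $\|U\|^2=(1+|f|)/(1-|f|)$, the matrices $U$ are uniformly bounded at block ends. The $g_n$ and the block lengths are bounded too, and all determinants equal one. We conclude that

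$$
\text{the transfer matrix between any two sites has norm at most }C\text{ for all }E\in I.\tag{C3}
$$

The width of the window is $|I|\ge c/(\log L)^4$.

### 4. The current

Let $u_-$ and $u_+$ be the solutions that obey the left and right boundary conditions. Let $\vartheta_\pm(E)$ be the continuous polar angles of $(u_\pm(0),u_\pm(1))$. Differentiating the recursion in $E$ gives the Prüfer identities

$$
|\vartheta_-'|=\frac{\sum_{n\le0}u_-(n)^2}{u_-(0)^2+u_-(1)^2},\qquad|\vartheta_+'|=\frac{\sum_{n\ge1}u_+(n)^2}{u_+(0)^2+u_+(1)^2},
$$

and the two derivatives have opposite signs. By (C3), both expressions lie in $[cL,CL]$ on $I$.

The eigenvalues are the energies at which $\vartheta_--\vartheta_+\in\pi\mathbb Z$. So consecutive eigenvalues in $I$ are between $c/L$ and $C/L$ apart. Between them, $\vartheta_-$ changes by an amount in $[c,\pi-c]$. Also by (C3), $\phi_\alpha(0)^2+\phi_\alpha(1)^2\ge c/L$ when $E_\alpha\in I$.

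Taking matrix elements of $[T_\sigma,P]$, for $E_\alpha,E_\beta\in I$ we get

$$
|E_\alpha-E_\beta|\,|P_{\alpha\beta}|=|\phi_\alpha(0)\phi_\beta(1)-\phi_\alpha(1)\phi_\beta(0)|\ge\frac cL\,\big|\sin\big(\vartheta_-(E_\alpha)-\vartheta_-(E_\beta)\big)\big| .
$$

Fix $E_\alpha$ in the lower half of $I$. Consider the eigenvalues with $2/t_0\le E_\beta-E_\alpha\le C_3/t_0$, where $C_3$ is a large constant and $2C_3/|I|\le t_0\le L$. They lie in $I$, and there are at least $2L/t_0$ of them.

Of any two consecutive ones, at least one makes the sine larger than $c$ in modulus. Their total contribution to $\sum_\beta P_{\alpha\beta}^2$ is therefore at least

$$c\,(L/t_0)(t_0/L)^2=c\,t_0/L .$$

For these pairs, the bracket in (3) has average at least $1/2$ over $[0,t_0]$. All other terms in (3) are nonnegative. There are at least $cL|I|$ choices of $\alpha$, so

$$
\frac1{t_0}\int_0^{t_0}q_\sigma(t)\,dt\ge c\,|I|\,t_0 .
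$$

This proves Theorem 3. ∎

### 5. Proof of the Corollary

Apply Theorem 3 to the central $\ell$ sites, with $\ell$ even, and take any product state outside them. The transferred charge is the time integral of the current across the cut, which is a bounded local operator.

Let $t\le t_0=c_1\ell$, with $c_1$ small. By the Lieb–Robinson bound for lattice fermions [17], restricting the Hamiltonian to the central $\ell$ sites changes the evolved current by at most $Ce^{-c\ell}$ in norm. The $f$ hopping on these sites has norm at most $\tau\ell$. By Duhamel's formula, removing it changes the current by at most $C\tau\ell^2$.

Theorem 3 then gives

$$
\mathcal Q\ge t_0\Big[\frac{c}{(\log\ell)^4}-C\tau\ell^2-Ce^{-c\ell}\Big].
$$

Take $\ell$ to be the even integer nearest to $c_2\tau^{-1/2}/\log^2(1/\tau)$, with $c_2$ small. For small $\tau$ the first term dominates, which gives the stated bound. ∎
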